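\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Regularity of Koch--Tataru solutions]{A short proof of the regularity of Navier--Stokes solutions with data in $BMO^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germain, Pavlovi\'c and Staffilani proved that if $u$ is the Koch--Tataru solution of the Navier--Stokes equations with small data in $BMO^{-1}$, then $t^{k/2}\nabla^k u$ lies in the Koch--Tataru space for every $k$. We prove this theorem with one covering argument and one induction. The proof treats the supremum and Carleson parts of the norm together, and it applies to every mild solution in the Koch--Tataru space, of any size. It gives factorial bounds in $k$, from which decay and space analyticity follow at once.
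\end{abstract}

\maketitle

\section{Introduction}

This note concerns the smoothing effect of the incompressible Navier--Stokes system
\begin{equation}\label{ns}
\partial_t u+(u\cdot\nabla)u+\nabla p=\Delta u,\qquad \nabla\cdot u=0,\qquad u(x,0)=u_0(x).
\end{equation}
Here $x\in\R^d$ and $t>0$, the velocity $u$ takes values in $\R^d$, and $p$ is the pressure.

Since the work of Fujita and Kato \cite{FK}, a standard way to solve \eqref{ns} has been to pass to an integral equation, whose solutions are called mild. The natural spaces of data are the critical ones, whose norm is unchanged by the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$. Small data give global solutions in $\dot H^{d/2-1}$, in $L^d$ and in certain Besov spaces; see \cite{FK,K84,L02}. Koch and Tataru \cite{KT} reached the larger space $BMO^{-1}$. Their solution belongs to a space $X^0$ whose norm is the sum of a weighted supremum norm and a Carleson norm. The main theorem of Germain, Pavlovi\'c and Staffilani \cite{GPS} states that, under a smallness condition depending only on $d$, this solution satisfies
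\begin{equation}\label{gps}
t^{k/2}\nabla^k u\in X^0\qquad\text{for every }k\ge0 .
\end{equation}

Our purpose is to give an elementary proof of \eqref{gps}. The proof in \cite{GPS} differentiates Duhamel's formula on the whole interval $(0,t)$, and so it has to redo the bilinear estimate of \cite{KT} at every order. For the Carleson part, this takes a three-term decomposition, a $TT^*$ argument, generalized maximal regularity, and bounds on all derivatives of the Oseen kernel. The Picard iterates are then shown to converge at every order.

We use Duhamel's formula only on a short interval $((1-\delta)t,t)$. The earlier history enters through the single term $u((1-\delta)t)$, which is already known to be in $X^0$. Every operator in the formula is then dominated by an average of the maps
\[
f(x,t)\longmapsto f(x-\sqrt t\,y,\sigma t),\qquad y\in\R^d,\quad \tfrac12\le\sigma\le1 .
\]
Covering a tube by balls shows that such a map has norm $O((1+|y|)^{1/2})$ on $X^0$, and this growth is integrable against the tail $|y|^{-d-1}$ of the kernels. Thus no cancellation is needed, and none of the steps listed above remains. There is also no estimate involving the initial data. The theorem of Koch and Tataru serves only to supply the solution that \eqref{gps} is about.

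Let us relate this to earlier work. Splitting the Duhamel integral near $t$, at a point that depends on $k$, is a device found in Giga and Sawada \cite{GS} and in the $L^\infty$ estimate of \cite{GPS}. The closest predecessor of our argument is the paper of Dong and Li \cite{DL}. They restart the equation at such a point, and prove that solutions in weighted Lebesgue spaces are analytic with no smallness assumption. The restarting idea is taken from them. They proceed by a fractional bootstrap and do not treat Carleson norms. We use difference quotients instead, in the classical manner of Nirenberg \cite{N}. Our covering estimate is a relative of the change of aperture in tent spaces \cite{CMS}. Tent space bounds for operators acting at scale $\sqrt t$ have been applied to \eqref{ns} by Auscher and Frey \cite{AF} and by Hou \cite{H}.

Other routes lead to the supremum part of \eqref{gps}. It was proved by Miura and Sawada \cite{MS}; see also Guberovi\'c \cite{Gu}. A particularly short method for bounds of this type is Angenent's parameter trick, as used by Koch and Lamm \cite{KL1,KL2}, in which the analytic implicit function theorem is applied to $u(x+ta,t)$. Used directly on a cylinder of height $R$, that method controls $(t/R)^{k/2}\,t^{k/2}\nabla^ku$. This suffices for the supremum norm, where one takes $R$ comparable to $t$. It does not give the Carleson part of \eqref{gps}, because the extra factor vanishes at the bottom of the cylinder.

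The contribution of this note is that, after restarting, the Carleson part costs only the covering argument. In addition, we choose $\delta$ of order $k^{-2}$, so that the induction closes with the bound $C^kk!$. The combinatorial lemma used for analyticity in \cite{GPS} is then not needed.

\subsection*{Organization of the paper}
Section 2 contains the definitions and the statements. Section 3 proves the covering estimate and the classical kernel bound. The main theorem is proved in Section 4, and decay and analyticity are deduced in Section 5.

\section{Preliminaries and statement of the result}

\subsection{Notation and function spaces}

The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $d$. Vectors and matrices carry the Euclidean norm, $f(t)$ stands for $f(\cdot,t)$, and $\|\nabla^kf\|$ stands for $\max_{|\alpha|=k}\|\partial^\alpha f\|$. Convolutions are in $x$.

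For $0<T\le\infty$, let $X_T$ be the space of measurable functions on $\R^d\times(0,T)$ for which
\begin{align*}
\|f\|_{X_T}={}&\sup_{0<t<T}\sqrt t\,\|f(t)\|_{L^\infty}\\
&+\sup_{x_0\in\R^d,\ 0<R<T}\Big(\frac1{|B(x_0,\sqrt R)|}\int_0^R\!\!\int_{B(x_0,\sqrt R)}|f|^2\,dx\,dt\Big)^{1/2}
\end{align*}
is finite. The Koch--Tataru space is $X^0=X_\infty$. The $BMO^{-1}$ norm of a tempered distribution $u_0$ is the second term above, with $T=\infty$ and $f=e^{t\Delta}u_0$.

The norm of $X_T$ is monotone in $|f|$, is invariant under translations in $x$, and satisfies Minkowski's integral inequality. Since $\sqrt t\,|g|\le\|g\|_{X_T}$, we also have
\begin{equation}\label{prod}
\|\sqrt t\,f\otimes g\|_{X_T}\le\|f\|_{X_T}\|g\|_{X_T}.
\end{equation}

Let $G_t$ be the heat kernel, $\mathbb P$ the Leray projection, and $K_t$ the kernel of $e^{t\Delta}\mathbb P\nabla\cdot$. A \emph{mild solution in $X_T$}, with divergence-free data $u_0\in BMO^{-1}$, is a vector field $u\in X_T$ such that
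\begin{equation}\label{mild}
u(t)=G_t*u_0-\int_0^tK_{t-s}*(u\otimes u)(s)\,ds,\qquad 0<t<T .
\end{equation}

\begin{thm}[Koch and Tataru \cite{KT}]\label{KT}
There is $\epsilon(d)>0$ such that every divergence-free $u_0$ with $\|u_0\|_{BMO^{-1}}<\epsilon(d)$ gives rise to a mild solution in $X^0$, which is unique in a small ball of $X^0$.
\end{thm}

This is the Koch--Tataru solution.

\subsection{The results}

\begin{thm}\label{main}
There is a constant $C=C(d)$ with the following property. Let $0<T\le\infty$, let $u$ be a mild solution in $X_T$, and put $M=\|u\|_{X_T}$ and $\Lambda=C(1+M)$. Then $u(t)$ is smooth for $0<t<T$, and
\begin{equation}\label{bound}
\|t^{k/2}\nabla^ku\|_{X_T}\le M\Lambda^k\,k!\qquad\text{for every }k\ge0 .
\end{equation}
In particular, if $\|u_0\|_{BMO^{-1}}<\epsilon(d)$, then \eqref{gps} holds for the Koch--Tataru solution.
\end{thm}

The last assertion is the main theorem of \cite{GPS}, here with the same $\epsilon(d)$ as in Theorem \ref{KT}. The decay of derivatives and the analyticity proved in \cite{GPS} follow in the same generality.

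\begin{cor}\label{cor}
In the setting of Theorem \ref{main}, let $0<t<T$. Then $u(t)$ is real analytic on $\R^d$, with radius of analyticity $\gtrsim\sqrt t/\Lambda$, and
\[
\|\nabla^ku(t)\|_{BMO^{-1}}\lesssim M\Lambda^{k-1}(k-1)!\;t^{-k/2}\qquad\text{for every }k\ge1 .
\]
\end{cor}

From now on $\|\cdot\|$ denotes the norm of $X_T$.

\section{Two results of harmonic analysis}

\subsection{A Carleson-type estimate}

\begin{lem}\label{avg}
Let $H_t$ be kernels with $|H_t(x)|\lesssim(\sqrt t+|x|)^{-d-1}$. If $n\ge0$ and $0<\theta\le\frac1{n+2}$, then
\[
\big\|\,t^{(n+1)/2}\,H_{\theta t}*f((1-\theta)t)\,\big\|\lesssim\theta^{-1/2}\,\|t^{n/2}f\| .
\]
\end{lem}

\begin{proof}
Put $\sigma=1-\theta$. Then $\sigma\ge\frac12$ and $\sigma^{-n}\le(1+\frac1{n+1})^n\le e$. Let $g=t^{n/2}|f|$ and $g_y(x,t)=g(x-\sqrt t\,y,\sigma t)$. We claim that
\begin{equation}\label{shift}
\|g_y\|\lesssim(1+|y|)^{1/2}\|g\|\qquad\text{for all }y\in\R^d .
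\end{equation}
For the supremum part, $\sqrt t\,\|g_y(t)\|_{L^\infty}\le\sqrt2\,\|g\|$. For the Carleson part, fix $B=B(x_0,\sqrt R)$ with $R<T$. For $0<t<R$, the ball $B-\sqrt t\,y$ lies in the $\sqrt R$-neighborhood of the segment from $x_0$ to $x_0-\sqrt R\,y$. This tube is covered by $\lesssim1+|y|$ balls $B_i$ of radius $\sqrt R$. Hence
\[
\int_0^R\!\!\int_Bg_y^2\,dx\,dt\le\sum_i\frac1\sigma\int_0^{\sigma R}\!\!\int_{B_i}g^2\,dx\,ds\lesssim(1+|y|)\,|B|\,\|g\|^2,
\]
which proves \eqref{shift}.

Writing the variable of integration in the convolution as $\sqrt t\,y$, we get
\[
\big|t^{(n+1)/2}\,(H_{\theta t}*f(\sigma t))(x)\big|\lesssim\sigma^{-n/2}\int_{\R^d}\frac{g_y(x,t)}{(\sqrt\theta+|y|)^{d+1}}\,dy .
\]
Now apply Minkowski's inequality and \eqref{shift}. The lemma follows, because the substitution $y=\sqrt\theta\,w$ gives
\[
\int_{\R^d}\frac{(1+|y|)^{1/2}}{(\sqrt\theta+|y|)^{d+1}}\,dy\le\theta^{-1/2}\int_{\R^d}\frac{dw}{(1+|w|)^{d+1/2}}\lesssim\theta^{-1/2}.\qedhere
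\]
\end{proof}

\subsection{The heat and Oseen kernels}

Lemma \ref{avg} will be applied to $\nabla G_t$ and $K_t$ only. The required bound is classical (see \cite[Chapter 11]{L02}), and we recall its proof.

\begin{lem}\label{kernel}
$|\nabla G_t(x)|+|K_t(x)|\lesssim(\sqrt t+|x|)^{-d-1}$.
\end{lem}

\begin{proof}
The formula for the Gaussian gives $|\nabla^jG_s(x)|\lesssim(s+|x|^2)^{-(d+j)/2}$ for $j=1,3$. The symbol of $e^{t\Delta}\mathbb P$ is
\[
e^{-t|\xi|^2}\,\mathrm{Id}-\int_t^\infty\xi\otimes\xi\;e^{-s|\xi|^2}\,ds ,
\]
so its kernel is $G_t\,\mathrm{Id}+\int_t^\infty\nabla^2G_s\,ds$. Therefore
\[
|K_t(x)|\lesssim|\nabla G_t(x)|+\int_t^\infty|\nabla^3G_s(x)|\,ds\lesssim(t+|x|^2)^{-(d+1)/2}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

We may assume $T<\infty$. Indeed, no constant below depends on $T$, and $\|f\|_{X_T}$ increases to $\|f\|_{X^0}$ as $T\to\infty$.

For fixed $t$, the space-time integral in \eqref{mild} converges absolutely, with a bound independent of $x$. For $s<t/2$, this follows from Lemma \ref{kernel} by summing the Carleson bound for $u$ over a grid of cubes of side $\sqrt t$. For $s>t/2$, $u$ is bounded and $\|K_{t-s}\|_{L^1}\lesssim(t-s)^{-1/2}$. So we may write \eqref{mild} at time $(1-\delta)t$, convolve it with $G_{\delta t}$, and use Fubini's theorem and $G_a*K_b=K_{a+b}$. Subtracting the result from \eqref{mild} at time $t$ and setting $s=(1-\theta)t$, we obtain, for any $0<\delta<1$,
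\begin{equation}\label{restart}
u(t)=\underbrace{G_{\delta t}*u((1-\delta)t)}_{L(t)}-\underbrace{t\int_0^\delta K_{\theta t}*(u\otimes u)((1-\theta)t)\,d\theta}_{N(t)} .
\end{equation}

Fix $h>0$. Let $D_jf=h^{-1}(f(\cdot+he_j)-f)$ and $D^\alpha=D_1^{\alpha_1}\cdots D_d^{\alpha_d}$. These operators commute with convolutions. Set
\[
a_k=\frac1{k!}\,\max_{|\alpha|=k}\|t^{k/2}D^\alpha u\| .
\]
Then $a_0=M$, and every $a_k$ is finite, since $a_k\le(2\sqrt T/h)^kM$. We shall bound $a_k$ independently of $h$.

Let $|\alpha|=k\ge1$ and $0<\delta\le\frac1{k+3}$.

\subsection{Linear term}

Write $D^\alpha=D_jD^\gamma$ with $|\gamma|=k-1$. If $F$ is smooth in $x$, then $D_jF=\int_0^1\partial_jF(\cdot+\lambda he_j)\,d\lambda$, and so $\|D_jF\|\le\|\partial_jF\|$. Taking $F=t^{k/2}D^\gamma L$ and using Lemma \ref{avg} with $n=k-1$, we find
\begin{equation}\label{lin}
\|t^{k/2}D^\alpha L\|\le\big\|t^{k/2}\,\partial_jG_{\delta t}*D^\gamma u((1-\delta)t)\big\|\lesssim\delta^{-1/2}\,(k-1)!\;a_{k-1}.
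\end{equation}

\subsection{Nonlinear term}

Minkowski's inequality and Lemma \ref{avg} with $n=k+1$ give
\[
\|t^{k/2}D^\alpha N\|\lesssim\Big(\int_0^\delta\theta^{-1/2}\,d\theta\Big)\,\|t^{(k+1)/2}D^\alpha(u\otimes u)\| .
\]
Iterating the identity $D_j(f\otimes g)=D_jf\otimes g(\cdot+he_j)+f\otimes D_jg$ gives the Leibniz rule
\[
D^\alpha(u\otimes u)=\sum_{\beta\le\alpha}\binom\alpha\beta\,D^\beta u\otimes(D^{\alpha-\beta}u)(\cdot+h\beta).
\]
Let $|\beta|=l$. By \eqref{prod} and translation invariance, the corresponding tensor product, multiplied by $t^{(k+1)/2}$, has norm at most $l!\,a_l\,(k-l)!\,a_{k-l}$. Since $\sum_{|\beta|=l}\binom\alpha\beta=\binom kl$, we conclude that
\begin{equation}\label{nonlin}
\|t^{k/2}D^\alpha N\|\lesssim\delta^{1/2}\,k!\,\sum_{l=0}^ka_la_{k-l}.
\end{equation}

\subsection{Conclusion of the argument}

By \eqref{restart}, \eqref{lin} and \eqref{nonlin}, there is $C_0=C_0(d)\ge1$ such that
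\[
a_k\le\frac{C_0}{k\sqrt\delta}\,a_{k-1}+C_0\sqrt\delta\,\sum_{l=0}^ka_la_{k-l}.
\]
Choose $\sqrt\delta=\big(4C_0(1+M)k\big)^{-1}$. This is allowed, since then $\delta\le\frac1{16k^2}\le\frac1{k+3}$. With $\Lambda=16C_0^2(1+M)$, the inequality becomes
\[
a_k\le\frac\Lambda4\,a_{k-1}+\frac1{4(1+M)k}\sum_{l=0}^ka_la_{k-l}.
\]
We show by induction that $a_k\le M\Lambda^k$. This is true for $k=0$. Suppose that it holds for all indices below $k$. The first term on the right is then at most $\frac14M\Lambda^k$. The $k-1$ terms with $0<l<k$ together contribute at most $\frac14M\Lambda^k$. The two terms $l=0$ and $l=k$ together contribute at most $\frac12a_k$. Thus
\[
a_k\le\tfrac12M\Lambda^k+\tfrac12a_k ,
\]
and since $a_k$ is finite, $a_k\le M\Lambda^k$.

It remains to let $h\to0$. For each $t$ and $\alpha$, the functions $D^\alpha u(t)$ are bounded in $L^\infty$ uniformly in $h$, and they converge to $\partial^\alpha u(t)$ as distributions. So all derivatives of $u(t)$ are bounded, and $u(t)$ is smooth. Hence $D^\alpha u\to\partial^\alpha u$ pointwise, and Fatou's lemma turns $a_k\le M\Lambda^k$ into \eqref{bound}. Applying \eqref{bound} with $T=\infty$ to the solution of Theorem \ref{KT} gives \eqref{gps}. Theorem \ref{main} is proved. \qed

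\section{Analyticity and decay of the solution}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{bound},
\begin{equation}\label{sup}
\|\nabla^ku(t)\|_{L^\infty}\le M\Lambda^k\,k!\;t^{-(k+1)/2}.
\end{equation}
So $u(x+y,t)$ differs from the Taylor polynomial of degree $k-1$ at $x$ by at most
\[
\frac M{\sqrt t}\Big(\frac{\Lambda\,(|y_1|+\dots+|y_d|)}{\sqrt t}\Big)^k .
\]
This tends to zero as $k\to\infty$ when $|y_1|+\dots+|y_d|<\sqrt t/\Lambda$, which proves analyticity.

For the decay estimate we use the inequality $\|\partial_jf\|_{BMO^{-1}}\lesssim\|f\|_{BMO}\lesssim\|f\|_{L^\infty}$; see \cite{KT}. It gives $\|\nabla^ku(t)\|_{BMO^{-1}}\lesssim\|\nabla^{k-1}u(t)\|_{L^\infty}$, and \eqref{sup} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} P. Auscher and D. Frey, \emph{On the well-posedness of parabolic equations of Navier--Stokes type with $BMO^{-1}$ data}, J. Inst. Math. Jussieu \textbf{16} (2017), 947--985; arXiv:1412.8407.

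\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

\bibitem{DL} H. Dong and D. Li, \emph{On the analyticity of solutions to the Navier--Stokes equations with fractional dissipation}, arXiv:math/0703864.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{GPS} P. Germain, N. Pavlovi\'c and G. Staffilani, \emph{Regularity of solutions to the Navier--Stokes equations evolving from small data in $BMO^{-1}$}, Int. Math. Res. Not. (2007), rnm087; arXiv:math/0609781.

\bibitem{GS} Y. Giga and O. Sawada, \emph{On regularizing-decay rate estimates for solutions to the Navier--Stokes initial value problem}, in: Nonlinear Analysis and Applications, Kluwer, 2003, 549--562.

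\bibitem{Gu} R. Guberovi\'c, \emph{Smoothness of Koch--Tataru solutions to the Navier--Stokes equations revisited}, Discrete Contin. Dyn. Syst. \textbf{27} (2010), 231--236.

\bibitem{H} H. Hou, \emph{On regularity of solutions to the Navier--Stokes equation with initial data in $BMO^{-1}$}, arXiv:2410.16468.

\bibitem{K84} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. \textbf{187} (1984), 471--480.

\bibitem{KL1} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235; arXiv:0902.1488.

\bibitem{KL2} H. Koch and T. Lamm, \emph{Parabolic equations with rough data}, arXiv:1310.3658.

\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. \textbf{157} (2001), 22--35.

\bibitem{L02} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.

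\bibitem{MS} H. Miura and O. Sawada, \emph{On the regularizing rate estimates of Koch--Tataru's solution to the Navier--Stokes equations}, Asymptot. Anal. \textbf{49} (2006), 1--15.

\bibitem{N} L. Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\end{thebibliography}

\end{document}
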